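\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rel}[1]{\mathbb{#1}}
\newcommand{\clo}[1]{\mathscr{#1}}
\newcommand{\Proj}{\clo P}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\Ptime}{\textsf{P}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{A short proof that topology is relevant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bodirsky, Mottet, Ol\v{s}\'ak, Opr\v{s}al, Pinsker, and Willard showed that no single height~1 condition captures tractability for reducts of finitely bounded homogeneous structures. They also found an $\omega$-categorical structure with less than double exponential orbit growth whose polymorphisms satisfy non-trivial height~1 identities locally but not globally.

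We give short proofs of both results, and of their theorem on chains of height~1 conditions. Our counterexample is a reduct of a single Fra\"iss\'e limit, and its local identities come directly from its reducts of finite signature. The proof needs no model-complete cores, generic superpositions, or pseudo-Siggers operations. It quotes only Fra\"iss\'e's theorem and the standard correspondence between pp-constructions and minion homomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{constraint satisfaction problem} $\CSP(\rel B)$ of a relational structure $\rel B$ asks whether a given finite structure has a homomorphism to $\rel B$. When $\rel B$ is finite, the complexity of this problem can be read off from the identities of its polymorphism clone $\Pol(\rel B)$. By the theorem of Bulatov and Zhuk \cite{Bul17,Zhu17} there are two cases. Either $\Pol(\rel B)$ has a minion homomorphism to the clone $\Proj$ of projections, and the problem is \NP-complete; or $\Pol(\rel B)$ satisfies one fixed identity of height~1, due to Siggers \cite{Sig10}, and the problem is in \Ptime.

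Bodirsky and Pinsker conjectured a similar dichotomy for a large class of infinite structures. We recall it in the form proposed in \cite{BOP18}; the terminology is explained in Section~\ref{sec:prelims}.

\begin{conjecture}\label{conj}
Let $\rel B$ be a finite-signature reduct of a finitely bounded homogeneous structure. Then $\CSP(\rel B)$ is \NP-complete if $\Pol(\rel B)$ has a uniformly continuous minion homomorphism to $\Proj$, and is in \Ptime\ otherwise.
\end{conjecture}

Comparison with the finite case suggests two questions. Can the words `uniformly continuous' be deleted? And can the tractable case be described by a fixed set of height~1 identities? Bodirsky, Mottet, Ol\v{s}\'ak, Opr\v{s}al, Pinsker, and Willard \cite{BMOOPW19,BMOOPW21} answered the second question negatively. They answered the first negatively for a somewhat larger class of structures.

\subsection*{Contributions}

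We give new proofs of the three theorems of \cite{BMOOPW19}. The first excludes a fixed set of identities.

\begin{theorem}\label{thm:1}
Let $\Sigma$ be a non-trivial height~1 condition. Then some reduct $\rel B$ of a finitely bounded homogeneous structure has the following properties:
\begin{itemize}
\item $\Sigma$ fails in $\Pol(\rel B)$;
\item another non-trivial height~1 condition holds in $\Pol(\rel B)$;
\item $\CSP(\rel B)$ is in \Ptime.
\end{itemize}
\end{theorem}

The second says that a sequence of conditions can do what a single one cannot.

\begin{theorem}\label{thm:2}
There are non-trivial height~1 conditions $\Gamma_1,\Gamma_2,\dots$ of strictly decreasing strength such that each clone without a minion homomorphism to $\Proj$ satisfies some $\Gamma_n$.
\end{theorem}

The third is the result from which that paper takes its title.

\begin{theorem}\label{thm:3}
There is an $\omega$-categorical structure $\rel S$ with less than double exponential orbit growth such that $\Pol(\rel S)$ has a minion homomorphism to $\Proj$, but no uniformly continuous one.
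\end{theorem}

In \cite{BMOOPW19}, Theorem~\ref{thm:1} rests on the universal structures of Cherlin, Shelah, and Shi \cite{CSS99}, in the refined form of Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{HN16}. For Theorem~\ref{thm:3}, infinitely many such structures are encoded on tuples, replaced by model-complete cores, and superposed generically. A pseudo-Siggers polymorphism of the result is obtained from \cite{BP20} and a limit argument. A theorem of \cite{BKOPP19} on cores with slow orbit growth then excludes uniformly continuous minion homomorphisms. The journal version \cite{BMOOPW21} also goes through pseudo-Siggers operations. Gillibert, Jonu\v{s}as, Kompatscher, Mottet, and Pinsker \cite{GJKMP22} later found explicit local identities for the same structure. They also transferred the example to a finite signature, a strengthening that we do not pursue.

We keep the plan of \cite{BMOOPW19}: forbid a finite obstruction to each condition, obtain quasi near unanimity operations from the bounded size of the obstruction, and combine all conditions by means of relations of growing arity. The savings come from four changes.
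\begin{itemize}
\item A pp-construction mentions only finitely many relations. So it suffices to find quasi near unanimity polymorphisms of the finite-signature reducts of $\rel S$. Such operations already occur in \cite{BMOOPW19}, as a step towards the pseudo-Siggers operation. Stopping at this step removes the cores, the limit argument, and both \cite{BP20} and \cite{BKOPP19}.
\item We do not encode vertices by tuples. All the structures to be combined live on one set of points, and are indexed by large subsets of a second set. This gives a single amalgamation class, whose members are easy to count.
\item The universal structures are described by two Horn axiom schemes. Finite boundedness then holds by definition, and amalgamation takes one step. Thus we prove the part of \cite{CSS99,HN16} that we need.
\item Two conditions are weakened simultaneously by writing their arguments side by side, which replaces a graph gadget. Theorem~\ref{thm:3} no longer depends on Theorem~\ref{thm:2}.
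\end{itemize}
Several of these devices are adapted from elsewhere, and we give their sources where they are used.

\section{Notation and definitions}\label{sec:prelims}

\subsection{Structures and polymorphisms}

Structures are relational and countable (possibly finite), and $B$ denotes the domain of $\rel B$. A \emph{polymorphism} of $\rel B$ is a homomorphism $\rel B^k\to\rel B$ with $k\geq1$. The polymorphisms form a clone $\Pol(\rel B)$.

A \emph{ternary structure} has one relation $R$, of arity three. It is \emph{connected} if the graph joining any two elements that occur in a common triple is connected. A structure $\rel X$ is \emph{$\rel I$-free} if there is no homomorphism $\rel I\to\rel X$.

\subsection{Height 1 conditions and minion homomorphisms}

A \emph{height~1 condition} is a finite set of identities $f(\bar x)\approx g(\bar y)$, where $f,g$ are function symbols and $\bar x,\bar y$ are tuples of variables. A set of functions \emph{satisfies} the condition if the symbols can be interpreted in this set so that all identities hold for all values of the variables. A condition is \emph{trivial} if it is satisfied in the clone $\Proj$ of projections on $\{0,1\}$. It \emph{implies} another condition if every clone satisfying the first satisfies the second.

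We call a condition \emph{connected} if the graph joining any two symbols that occur in a common identity is connected. Different components can be satisfied independently, so every non-trivial condition contains a connected non-trivial one.

A \emph{minion homomorphism} $\xi\colon\clo A\to\Proj$ from a clone $\clo A$ is an arity-preserving map such that each identity $f(\bar x)\approx g(\bar y)$ between members of $\clo A$ also holds between $\xi(f)$ and $\xi(g)$. Such a map exists if and only if $\clo A$ satisfies only trivial conditions. Indeed, the arity-preserving maps $\clo A\to\Proj$ form a product of finite sets, and each identity cuts out a closed subset of this compact space. The map $\xi$ is \emph{uniformly continuous} if, for each $k$, its value at a $k$-ary function is determined by the restriction of that function to a fixed finite set.

\subsection{Logic and model theory}

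Let $o_k(\rel B)$ be the number of orbits of $\Aut(\rel B)$ on $k$-tuples. The structure $\rel B$ is \emph{$\omega$-categorical} if all these numbers are finite. As in \cite{BMOOPW19}, it has \emph{less than double exponential orbit growth} if $o_k(\rel B)/2^{2^k}\to0$. Both properties pass to reducts; our reducts always arise by forgetting relations.

A structure is \emph{homogeneous} if isomorphisms between its finite substructures extend to automorphisms. It is \emph{finitely bounded} if its signature is finite and the finite structures embedding into it are the finite models of a universal sentence. We use Fra\"iss\'e's theorem in the following form.

\begin{theorem}[see {\cite[Section 6.1]{Hod97}}]\label{thm:fraisse}
Let $\mathcal K$ be a non-empty class of finite structures in a countable signature, closed under isomorphisms and substructures, with countably many isomorphism types. Suppose that any two members which agree on the (possibly empty) intersection of their domains are substructures of a common member. Then there is a countable homogeneous structure $\rel U$, the \emph{limit} of $\mathcal K$, such that a countable structure embeds into $\rel U$ exactly if all its finite substructures are in $\mathcal K$.
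\end{theorem}

A \emph{pp-formula} is an existentially quantified conjunction of atomic formulas. A \emph{pp-power} of $\rel A$ is a structure on some $A^d$ whose relations are defined by pp-formulas over $\rel A$. We say that $\rel A$ \emph{pp-constructs} $\rel B$ if there are homomorphisms in both directions between $\rel B$ and a pp-power of $\rel A$.

\begin{theorem}[{\cite[Theorem 1.8]{BOP18}}]\label{thm:bop}
An $\omega$-categorical structure $\rel A$ pp-constructs a finite structure $\rel B$ if and only if there is a uniformly continuous minion homomorphism $\Pol(\rel A)\to\Pol(\rel B)$.
\end{theorem}

We need this only when $\Pol(\rel B)=\Proj$.

\section{Obstructions induced by height 1 conditions}\label{sec:obstructions}

We attach a finite ternary structure to each condition. This is the usual indicator construction (see \cite{JCG99,BBKO21}), applied to
\[
  \rel T:=\bigl(\{0,1\};\{(1,0,0),(0,1,0),(0,0,1)\}\bigr).
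\]
The following fact is folklore.

\begin{lemma}\label{lem:T}
$\Pol(\rel T)=\Proj$.
\end{lemma}

\begin{proof}
View a $k$-ary polymorphism $f$ as a function on subsets of $\{1,\dots,k\}$. Then $f(A)+f(B)+f(C)=1$ for every partition into three possibly empty parts. Taking $A=B=\emptyset$ shows that $f$ is $0$ on the empty set and $1$ on the full set. Comparing $(A,B,C)$ with $(A\cup B,\emptyset,C)$ shows that $f$ is additive. Hence exactly one singleton has value $1$, and $f$ is the corresponding projection.
\end{proof}

Given a condition $\Sigma$, take a copy of $\rel T^k$ for each $k$-ary symbol $f$, and write its elements as $f[a]$. For each identity $f(\bar x)\approx g(\bar y)$ of $\Sigma$ and each assignment $s$ of values in $\{0,1\}$ to its variables, identify $f[s(\bar x)]$ with $g[s(\bar y)]$. Let $\rel I_\Sigma$ be the quotient, whose triples are the images of the triples of the copies. A homomorphism $\rel I_\Sigma\to\rel Y$ is then the same thing as a family of homomorphisms $\rel T^k\to\rel Y$ satisfying $\Sigma$.

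\begin{lemma}\label{lem:indicator}
Let $\Sigma$ be connected and non-trivial.
\begin{enumerate}
\item $\rel I_\Sigma$ is connected, and $\rel T$ is $\rel I_\Sigma$-free.
\item If $\rel T$ maps homomorphically to $\rel X$, and $\Sigma$ is satisfied by homomorphisms from powers of $\rel X$ to $\rel Y$, then $\rel I_\Sigma$ maps homomorphically to $\rel Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $f[a]$ lies in the triple $(f[a],f[\bar1-a],f[\bar 0])$, and all the elements $f[\bar0]$ are identified because $\Sigma$ is connected. So $\rel I_\Sigma$ is connected. By Lemma~\ref{lem:T}, a homomorphism $\rel I_\Sigma\to\rel T$ would make $\Sigma$ trivial. For (2), compose the given functions with the homomorphism $\rel T\to\rel X$ in every argument.
\end{proof}

\section{A chain of ever weaker conditions}\label{sec:chain}

The next lemma is a height~1 analogue of the classical use of products of varieties to weaken two Mal'cev conditions at once (cf.\ \cite{Tay73}).

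\begin{lemma}\label{lem:sum}
For any connected non-trivial conditions $\Sigma$ and $\Sigma'$ there is a connected non-trivial condition $\Sigma\oplus\Sigma'$ implied by each of them.
\end{lemma}

\begin{proof}
For symbols $f$ of $\Sigma$ and $f'$ of $\Sigma'$, introduce a symbol $h_{f,f'}$ with a left block of arguments for $f$ and a right block for $f'$. Let $\Sigma\oplus\Sigma'$ consist of the identities
\begin{align*}
 h_{f,f'}(\bar x,\bar z)&\approx h_{g,f'}(\bar y,\bar z)
   &&\text{for $f(\bar x)\approx g(\bar y)$ in $\Sigma$ and every $f'$,}\\
 h_{f,f'}(\bar z,\bar x)&\approx h_{f,g'}(\bar z,\bar y)
   &&\text{for $f'(\bar x)\approx g'(\bar y)$ in $\Sigma'$ and every $f$,}
\end{align*}
where $\bar z$ consists of fresh variables. This condition is connected. A solution of $\Sigma$ solves it if the right block is ignored, and symmetrically for $\Sigma'$.

Suppose that projections satisfy it. In each identity, the left and right blocks share no variable, so the two projections involved select from the same block. By connectedness all of them select from the same block, say the left one. Fixing any $f'$, we obtain projections satisfying $\Sigma$, a contradiction.
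\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2} given Theorem~\ref{thm:1}]
List the connected non-trivial conditions, up to renaming, as $\Sigma_1,\Sigma_2,\dots$. Put $\Gamma_1:=\Sigma_1$ and $\Gamma_{n+1}:=\Gamma_n\oplus\Sigma_{n+1}$. Each $\Gamma_n$ is non-trivial and implies $\Gamma_{n+1}$. A clone without a minion homomorphism to $\Proj$ satisfies some $\Sigma_n$, and hence $\Gamma_n$. By Theorem~\ref{thm:1}, for each $n$ some clone satisfies a member of the chain but not $\Gamma_n$. Thus the chain has a strictly decreasing infinite subsequence, which is as required.
\end{proof}

\section{No height 1 condition is weakest}\label{sec:noweakest}

\subsection{Forbidding one structure}

Fix a finite connected ternary structure $\rel I$ with domain $V$ and set of triples $E\neq\emptyset$. For $F\subseteq E$, let $V(F)$ be the set of elements occurring in triples of $F$, and let
\[
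  \partial F:=V(F)\cap V(E\setminus F).
\]
By connectedness, $\partial F$ is empty only for $F=\emptyset$ and $F=E$. For disjoint $F,G\subseteq E$, the definition gives
\[
  V(F)\cap V(G)\subseteq\partial F,\qquad
  V(F)\cap\partial(F\cup G)\subseteq\partial F,\qquad
  \partial G\subseteq\partial F\cup\partial(F\cup G).
  \tag{$*$}\label{eq:bd}
\]
The first two inclusions, and their symmetric versions, let us \emph{glue} maps defined on $V$. If $y$ agrees with $x$ on $\partial F$ and $z$ agrees with $x$ on $\partial G$, then there is a map that equals $y$ on $V(F)$, equals $z$ on $V(G)$, and equals $x$ elsewhere. This map agrees with $x$ on $\partial(F\cup G)$.

We add relations that record which parts of $\rel I$ can be attached to a given tuple. This idea comes from \cite{CSS99} and from the `pieces' of \cite{HN16}; see also \cite{Bod21}.

\begin{definition}\label{def:system}
An \emph{$\rel I$-system} on a set $X$ consists of a relation $R\subseteq X^3$ and relations $Q_F\subseteq X^{\partial F}$ for $\emptyset\neq F\subsetneq E$, subject to the axioms below. For a map $x$ defined on $V$, we write $Q_F(x)$ if $x|_{\partial F}\in Q_F$. By convention, $Q_\emptyset(x)$ is true and $Q_E(x)$ is false. For all $x\colon V\to X$ we require:
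\begin{enumerate}
\item[(S1)] if $x$ maps a triple $e\in E$ into $R$, then $Q_{\{e\}}(x)$;
\item[(S2)] if $F,G\subseteq E$ are disjoint, and $Q_F(x)$ and $Q_G(x)$, then $Q_{F\cup G}(x)$.
\end{enumerate}
\end{definition}

Ordering $V$ turns systems into structures in a finite signature, axiomatized by a universal sentence. Since $\partial(F\cup G)\subseteq\partial F\cup\partial G$, the conclusion of each axiom involves only elements that occur in its premise. So the axioms also hold for maps $x$ into any superset of $X$; in other words, we may add isolated points to a system. Every set carries the \emph{empty system}, in which all relations are empty.

\begin{lemma}\label{lem:expand}
A ternary structure $(X;R)$ can be expanded to an $\rel I$-system if and only if it is $\rel I$-free.
\end{lemma}

\begin{proof}
In a system, a homomorphism $x$ from $\rel I$ would satisfy $Q_E(x)$ by (S1) and repeated use of (S2), which is impossible. Conversely, let $(X;R)$ be $\rel I$-free. Declare $Q_F(x)$ if some $y\colon V\to X$ agrees with $x$ on $\partial F$ and maps all triples of $F$ into $R$. This respects the conventions for $\emptyset$ and $E$. Axiom (S1) is clear, and (S2) follows by gluing.
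\end{proof}

\begin{lemma}\label{lem:amalgam}
Two $\rel I$-systems on sets $X_1$ and $X_2$ that agree on $X_1\cap X_2$ are substructures of an $\rel I$-system on $X:=X_1\cup X_2$.
\end{lemma}

\begin{proof}
Denote the given relations by $R^i$ and $Q^i_F$, and put $R:=R^1\cup R^2$; this restricts to $R^i$ on $X_i$. Declare $Q_F(x)$ if there are a partition of $F$ into possibly empty parts $F_1,F_2$ and a map $y\colon V\to X$ such that
\[
  y|_{\partial F}=x|_{\partial F},\qquad Q^1_{F_1}(y),\qquad Q^2_{F_2}(y).
\]
Taking one part to be empty shows that $Q^i_F(x)$ implies $Q_F(x)$. This gives (S1) and the truth of $Q_\emptyset$.

Next, suppose that $Q_F(x)$ holds, with witnesses as above, and that $x(\partial F)\subseteq X_1$. By \eqref{eq:bd} we have $\partial F_2\subseteq\partial F_1\cup\partial F$, so $y(\partial F_2)\subseteq X_1$. Also $y(\partial F_2)\subseteq X_2$, and the systems agree on the intersection. Hence $Q^1_{F_2}(y)$. Now (S2) in the first system gives $Q^1_F(y)$, that is, $Q^1_F(x)$. Thus $Q_F$ restricts to $Q^1_F$ on $X_1$, and symmetrically to $Q^2_F$ on $X_2$. The case $F=E$ of this argument shows that $Q_E$ is false.

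For (S2), let $F,G$ be disjoint, and let $(F_1,F_2,y)$ and $(G_1,G_2,z)$ witness $Q_F(x)$ and $Q_G(x)$. Glue $y$ and $z$ to a map $w$. For $i=1,2$ we have $Q^i_{F_i}(w)$ and $Q^i_{G_i}(w)$, and hence $Q^i_{F_i\cup G_i}(w)$. So $(F_1\cup G_1,F_2\cup G_2,w)$ witnesses $Q_{F\cup G}(x)$.
\end{proof}

\subsection{Identities from bounded obstructions}

An operation $f$ of arity $\ell\geq3$ is a \emph{quasi near unanimity operation} if
\[
 f(y,x,\dots,x)\approx f(x,y,x,\dots,x)\approx\dots\approx f(x,\dots,x,y)\approx f(x,\dots,x).
\]
No projection satisfies these identities, so they form a non-trivial height~1 condition.

A \emph{constraint} of a structure $\rel Y$ is a tuple in one of its relations, together with the name of that relation. A set of constraints is \emph{satisfiable in $\rel B$} if some map $Y\to B$ preserves all of them. Call $\rel B$ \emph{$m$-local} if a countable structure $\rel Y$ maps homomorphically to $\rel B$ whenever every set of at most $m$ constraints of $\rel Y$ is satisfiable in $\rel B$. The following pigeonhole argument is that of Larose, Loten, and Tardif \cite{LLT07}, and a version of it is used in \cite{BMOOPW19}.

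\begin{lemma}\label{lem:qnu}
Every $m$-local structure $\rel B$ with finite signature has a quasi near unanimity polymorphism.
\end{lemma}

\begin{proof}
Let $r$ bound the arities of the relations, and put $\ell:=mr+3$. Define $\rel Y$ on $B^\ell$ by letting a relation hold if it holds in $\rel B$ in all but at most $r$ of the $\ell$ coordinates. Any $m$ constraints of $\rel Y$ hold in a common coordinate, and the projection to that coordinate satisfies them in $\rel B$. So there is a homomorphism $h\colon\rel Y\to\rel B$.

Let $\rho\colon B^\ell\to B^\ell$ send each tuple $(x,\dots,x,y,x,\dots,x)$ to $(x,\dots,x)$ and fix all other tuples. It changes at most one coordinate of each tuple, so it is a homomorphism $\rel B^\ell\to\rel Y$. Then $h\circ\rho$ is the required polymorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
We may assume that $\Sigma$ is connected. Put $\rel I:=\rel I_\Sigma$. By Lemma~\ref{lem:amalgam} and Theorem~\ref{thm:fraisse}, the finite $\rel I$-systems have a homogeneous limit. It is itself an $\rel I$-system, and it is finitely bounded by Definition~\ref{def:system}. Let $\rel B$ be its reduct to $R$.

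By Lemma~\ref{lem:expand}, a countable ternary structure maps homomorphically to $\rel B$ if and only if it is $\rel I$-free. Hence $\CSP(\rel B)$ is solved in polynomial time by trying all maps from $V$ to the input. Moreover, $\rel T$ maps to $\rel B$ and $\rel I$ does not, so $\Sigma$ fails in $\Pol(\rel B)$ by Lemma~\ref{lem:indicator}. Finally, a homomorphic image of $\rel I$ has at most $|E|$ constraints. So $\rel B$ is $|E|$-local, and Lemma~\ref{lem:qnu} applies.
\end{proof}

\section{Local identities without global ones}\label{sec:topology}

List the connected non-trivial conditions as $\Sigma_1,\Sigma_2,\dots$, and let $\rel I_n:=\rel I_{\Sigma_n}$, with set of triples $E_n$. The logarithm of the number of $\rel I_n$-systems on a $j$-element set is bounded by a polynomial in $j$. We can therefore fix an integer $c_n\geq1$ such that this number is at most $2^{c_n2^j}$ for all $j\geq0$. Put
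\[
  a_n:=4^{n+1}c_n^2 .
\]

\subsection{Systems with parameters}

We use the parametrization of an amalgamation class, as in Chernikov and Ramsey \cite[Section 6]{CR16} (see also \cite{Bau02}). Here the parameters are sets of growing size rather than single elements.

\begin{construction}\label{con:S}
A \emph{bundle} consists of disjoint sets $P$ and $X$ together with, for every $n\geq 1$ and every $a_n$-element set $p\subseteq P$, an $\rel I_n$-system on $X$. We call $p$ an \emph{$n$-parameter}, and the system its \emph{fibre}.

We regard a bundle as a structure on $P\cup X$ with a unary relation for $P$. It has a relation $R_n$ of arity $a_n+3$ for each $n$, where $R_n(\bar p,x,y,z)$ holds if $\bar p$ enumerates an $n$-parameter and $(x,y,z)$ is in the relation $R$ of its fibre. The relations $Q_F$ of the fibres are represented in the same way.

Bundles are axiomatized by universal sentences. Since $a_n\to\infty$, each finite set carries only finitely many of them. Two bundles on $P_1\cup X_1$ and $P_2\cup X_2$ that agree on their intersection extend to a bundle with $P=P_1\cup P_2$ and $X=X_1\cup X_2$. To see this, choose the fibre of each $n$-parameter $p\subseteq P$ as follows:
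\begin{itemize}
\item if $p$ is contained in both $P_1$ and $P_2$, apply Lemma~\ref{lem:amalgam} to its two fibres;
\item if $p$ is contained in exactly one of them, add isolated points to its fibre;
\item otherwise, take the empty system.
\end{itemize}
By Theorem~\ref{thm:fraisse}, there is a homogeneous bundle $\rel U$ into which every countable bundle embeds. We define
\[
  \rel S:=(U;R_1,R_2,\dots)\qquad\text{and}\qquad \rel S_N:=(U;R_1,\dots,R_N).
\]
\end{construction}

\begin{lemma}\label{lem:growth}
For all $k\geq1$ we have $o_k(\rel S)\leq(2k)^k\,2^{2^{k-1}}$. In particular, $\rel S$ is $\omega$-categorical and has less than double exponential orbit growth.
\end{lemma}

\begin{proof}
It suffices to count the orbits of $\Aut(\rel U)$. By homogeneity, the orbit of a $k$-tuple is determined by which entries are equal, which entries lie in $P$, and the bundle induced on the entries. There are at most $k^k2^k$ possibilities for the first two items. Fix one, with $i$ distinct entries in $P$ and $j$ in $X$, so that $i+j\leq k$.

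The standard bound $\binom i{\lfloor i/2\rfloor}\leq 2^i/\sqrt i$ gives $\binom ia\leq2^i/\sqrt a$ for all $a\geq1$, the left side being zero for $i<a$. So the binary logarithm of the number of possible bundles is at most
\[
  \sum_{n\geq1}\binom i{a_n}c_n2^j
  \;\leq\;2^{i+j}\sum_{n\geq1}\frac{c_n}{\sqrt{a_n}}
  \;\leq\;2^k\sum_{n\geq1}2^{-n-1}\;=\;2^{k-1}.\qedhere
\]
\end{proof}

\subsection{Identities of $\rel S$ and of its reducts}

\begin{lemma}\label{lem:global}
Every height~1 condition satisfied in $\Pol(\rel S)$ is trivial.
\end{lemma}

\begin{proof}
Otherwise, polymorphisms of $\rel S$ satisfy some $\Sigma_n$. For $\bar q\in U^{a_n}$, let $\rel S[\bar q]$ be the ternary structure on $U$ with the relation $\{(x,y,z)\mid R_n(\bar q,x,y,z)\}$. This relation is empty or belongs to a fibre, so $\rel S[\bar q]$ is $\rel I_n$-free by Lemma~\ref{lem:expand}.

On the other hand, $\rel T$ is $\rel I_n$-free, so it expands to an $\rel I_n$-system. This system is the fibre of an $n$-parameter in some finite bundle (take all other fibres to be empty), and that bundle embeds into $\rel U$. Hence $\rel T$ maps homomorphically to $\rel S[\bar p]$ for some $\bar p$.

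Since $\Sigma_n$ is connected, identifying all variables shows that the map $u(x):=f(x,\dots,x)$ is the same for all the polymorphisms $f$ interpreting its symbols. Each such $f$ preserves $R_n$, and is therefore a homomorphism from a power of $\rel S[\bar p]$ to $\rel S[u(\bar p)]$. By Lemma~\ref{lem:indicator}, $\rel I_n$ maps homomorphically to $\rel S[u(\bar p)]$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:local}
Each $\rel S_N$ has a quasi near unanimity polymorphism.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:qnu}, it suffices to show that $\rel S_N$ is $m$-local for $m:=\max(2,|E_1|,\dots,|E_N|)$. Let $\rel Y$ be a countable structure in which every set of at most $m$ constraints is satisfiable in $\rel S_N$. Let $P\subseteq Y$ consist of the elements occurring among the first $a_n$ entries of a tuple of $R_n^{\rel Y}$, for some $n\leq N$, and let $X:=Y\setminus P$. Because any two constraints are satisfiable together, each tuple of $R_n^{\rel Y}$ consists of $a_n$ distinct elements of $P$ followed by three elements of $X$.

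For $n\leq N$ and an $a_n$-element set $p\subseteq P$, consider the ternary structure on $X$ whose triples are the $(x,y,z)$ with $(\bar p,x,y,z)\in R_n^{\rel Y}$ for some enumeration $\bar p$ of $p$. It is $\rel I_n$-free. Indeed, a homomorphic image of $\rel I_n$ in it would come from at most $|E_n|$ constraints of $\rel Y$. A map $h$ satisfying these constraints in $\rel S_N$ would send $p$ to an $n$-parameter of $\rel U$, and would produce a homomorphic image of $\rel I_n$ in the fibre of $h(p)$, contrary to Lemma~\ref{lem:expand}.

Expand each of these ternary structures to a system by Lemma~\ref{lem:expand}, and use empty systems for $n>N$. We obtain a bundle on $Y$ whose relation $R_n$ contains $R_n^{\rel Y}$ for all $n\leq N$. An embedding of this bundle into $\rel U$ is a homomorphism $\rel Y\to\rel S_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
By Lemma~\ref{lem:growth}, $\rel S$ is $\omega$-categorical with less than double exponential orbit growth. By Lemma~\ref{lem:global}, $\Pol(\rel S)$ has a minion homomorphism to $\Proj$.

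Suppose that it has a uniformly continuous one. As $\Proj=\Pol(\rel T)$, Theorem~\ref{thm:bop} shows that $\rel S$ pp-constructs $\rel T$. The pp-power in question is given by a single formula, which mentions only $R_1,\dots,R_N$ for some $N$. So the $\omega$-categorical structure $\rel S_N$ pp-constructs $\rel T$ as well. By Theorem~\ref{thm:bop} again, $\Pol(\rel S_N)$ has a minion homomorphism to $\Proj$. This contradicts Lemma~\ref{lem:local}.
\end{proof}

\begin{remark}
Lemma~\ref{lem:growth} bounds $o_k(\rel S)$ for every $k$. The estimate in \cite{BMOOPW19} is of a different kind: given a function $g$ that dominates every polynomial, the number of orbits can be kept below $3^{g(k)}$ for infinitely many $k$. Our construction gives this too. All the proofs remain valid if the $a_n$ are enlarged, so we may take them to be increasing. For $k<a_{n+1}$, the number $\log_2o_k(\rel S)$ is then bounded by a polynomial in $k$ that does not depend on $a_{n+1},a_{n+2},\dots$. It remains to choose each $a_{n+1}$ so large that $g$ exceeds this polynomial at $k=a_{n+1}-1$.
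\end{remark}

\end{document}
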